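\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\calH}{\mathcal H}
\newcommand{\calG}{\mathcal G}
\newcommand{\op}{\mathrm{op}}
\newcommand{\dd}{\mathbf d}
\newcommand{\ka}{\kappa}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Entropy, Kinetic Energy and the Lyapunov Exponents of Diffusions with Additive Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how fast a velocity field of prescribed kinetic energy can stretch line elements in the presence of molecular diffusion. We prove that the mean logarithmic growth of lengths, areas and higher dimensional volumes is bounded by a universal multiple of the relative entropy of the law of one trajectory. The bound involves neither the derivatives of the field nor the dimension. As a consequence, the sum of the positive Lyapunov exponents of a stationary diffusion with log-concave invariant density is at most half of its entropy production. For incompressible flows on the two-dimensional torus we obtain an exact formula for the gap between entropy and stretching, and we solve the extremal problem: at diffusivity $\ka$, the top Lyapunov exponent satisfies
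$$
\sup\Big\{\la_1(u):\ \dv u=0,\ \int_{\T^2}|u|^2d\nu\le U^2\Big\}=\frac{U^2}{4\ka}\,,
$$
where $\nu$ is the normalized area.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $u$ be a smooth, possibly time dependent, divergence free vector field on the torus $\T^d$. Consider a particle which starts from a uniform point, is carried by $u$ and is shaken by a Brownian motion:
$$
dX_t=u_t(X_t)\,dt+\sqrt{2\ka}\,dW_t\,.
$$
Denote by $J_t$ the derivative of $X_t$ with respect to $X_0$, the noise being fixed. The relative entropy of the law of $X$ with respect to that of the free particle is a multiple of the kinetic energy of the field, namely
$$
\calH_T=\frac1{4\ka}E\int_0^T|u_t(X_t)|^2dt\,.
$$
Our question is: how large can $J_T$ be when only $\calH_T$ is known? Since $\dot J=\nabla u(X)J$, the obvious bound is the time integral of $|\nabla u|$, on which the energy gives no information.

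This is the Lagrangian form of the problem of optimal stirring at fixed energy, cf. \cite{LTD}. Without diffusion there is no finite answer, since a flow of bounded energy can mix perfectly in finite time \cite{Lun}. With diffusion, Miles and Doering \cite{MD} observed numerically that the mixing rate of flows with root mean square speed $U$ is of order $U^2/\ka$, and they proved bounds under pointwise constraints on the field. The theory of regularization by noise provides moments of $J_T$ in terms of H\"older norms, of the supremum norm, or of Ladyzhenskaya--Prodi--Serrin norms of $u$, cf. \cite{FGP,MNP,BFGM,GG}. These norms are stronger than the energy, and the constants depend on the dimension. To our knowledge no bound of the Lyapunov exponents by the energy alone has been published, even in the plane.

We show that the entropy itself is the answer. In dimension two, for every $u$ and every $T$,
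$$
E\left[\log\frac{\|J_T\|_\op+\|J_T\|_\op^{-1}}2\right]\le\calH_T\,.
$$
The difference between the two sides is an explicit sum of squares, and the constant one cannot be lowered for any $T$. In dimension $d$, the mean logarithmic growth of a randomly oriented volume element, of any dimension, is at most
$$
\frac{2d}{d+2}\,\calH_T\,.
$$
For compressible fields, and for perturbations of a Langevin dynamics with convex potential, the same holds with the constant $5/2$.

Physically, the sum of the positive Lyapunov exponents is the rate at which the flow creates information \cite{LY}, whereas $\calH_T$ is the information which separates one trajectory from a Brownian path. Thus a noisy flow can be strongly chaotic only if the motion of a single particle reveals the stirring. It is known that the sum of \emph{all} the exponents is given by an entropy \cite{Bax}, and Fisher information has been used to bound the top exponent from \emph{below} \cite{BBP}. Here we obtain upper bounds for every partial sum.

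The proof in arbitrary dimension uses several known devices. Closed parabolic systems for the moments of a gradient, treated by energy estimates, appear in \cite{BFGM} and in dynamo theory \cite{CG}. The representation of Lyapunov exponents on the exterior algebra is used in \cite{TK}, and the weighted Hodge Laplacian is that of \cite{Wit}. Lemma \ref{fisher} is a version of the Fisher information identity of \cite{BBP}. Comparing two dynamics which carry the same densities is the idea behind the thermodynamic uncertainty relations, cf. \cite{DS}. What frees us from strong norms and from the dimension is a Feynman--Kac weight which absorbs the stretching term pointwise.

In the last two sections we pass to the Lyapunov exponents and construct nearly optimal fields. Let us state the limits of the results. For $d\ge3$ the best constant is determined only up to the factor $2d/(d+2)<2$. Moreover, everything here concerns stretching; we make no claim about the decay of an advected scalar, which is the quantity studied in \cite{MD}.

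\section{Preliminaries and notation}

Fix $\ka>0$. We work on one of the following spaces $M$:
\begin{itemize}
\item $M=\T^d=\R^d/2\pi\mathbb Z^d$, with the potential $V=0$;
\item $M=\R^d$, with a smooth potential $V$ whose derivatives of order at least two are bounded and such that $\int(1+|x|^2)e^{-V/\ka}dx<\infty$.
\end{itemize}
Let $\nu$ be the probability measure proportional to $e^{-V/\ka}dx$. We write $(\cdot,\cdot)$ and $|\cdot|$ for the Euclidean scalar product and norm, which are the Hilbert--Schmidt ones for matrices. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for those of $L^2(\nu)$.

The field $u:[0,T]\times M\to\R^d$ is smooth and bounded together with its derivatives, and $(\nabla u)_{ij}=\partial_ju_i$. We call it \emph{solenoidal} if $\dv(u_te^{-V/\ka})=0$ for all $t$. We consider
\begin{equation}\label{sde}
\begin{aligned}
dX_t&=(u_t-\nabla V)(X_t)\,dt+\sqrt{2\ka}\,dW_t\,,\\
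\dot J_t&=(\nabla u_t-\nabla^2V)(X_t)\,J_t\,,
\end{aligned}
\end{equation}
where $J_0=I$ and $X_0$ has the law $\nu$ and is independent of $W$. If $u$ is solenoidal, each $X_t$ has the law $\nu$. Define
\begin{equation}\label{entropy}
\calH_T=\frac1{4\ka}E\int_0^T|u_t(X_t)|^2dt\,.
\end{equation}
Given $X_0$, the process $W+(2\ka)^{-1/2}\int_0^\cdot u_t(X_t)dt$ is an invertible adapted shift of $W$. For such a shift the relative entropy equals half of the expected squared Cameron--Martin norm, cf. \cite{Fol,Ust}. Hence $\calH_T$ is the relative entropy of the law of $X$ with respect to the law obtained for $u=0$.

Let $\La^k$, $1\le k\le d$, be the $k$-th exterior power of $\R^d$, of dimension $N=\binom dk$. On the exterior algebra, let $\varepsilon_i$ be the exterior multiplication by the $i$-th basis vector and let $\iota_i$ be its adjoint, so that
\begin{equation}\label{car}
\iota_i\varepsilon_j+\varepsilon_j\iota_i=\delta_{ij}\,.
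\end{equation}
For a $d\times d$ matrix $B$, put $D(B)=\sum_{i,j}B_{ij}\varepsilon_i\iota_j$. This is the generator of the exterior powers of $e^{tB}$, and $D(B)^\top=D(B^\top)$. If $B$ is symmetric, the least eigenvalue of $D(B)$ on $\La^k$ is the sum of the $k$ least eigenvalues of $B$. Throughout, $s_k$ denotes a constant such that
\begin{equation}\label{sk}
D(\nabla^2V(x))\ge s_k\quad\text{on }\La^k,\ \text{ for all }x\in M\,.
\end{equation}
One can take $s_k=0$ on the torus and whenever $V$ is convex.

Let $\calG_k\subset\La^k$ be the set of decomposable unit vectors, with its $O(d)$-invariant probability $\gamma$. Invariance under sign changes and permutations of the coordinates gives
\begin{equation}\label{iso}
\int\xi\otimes\xi\,d\gamma(\xi)=I/N\,.
\end{equation}
Take $\xi_0$ with the law $\gamma$, independent of $(X_0,W)$, and set $\xi_t=(\La^kJ_t)\xi_0$. Then
$$
\dot\xi_t=A_t(X_t)\xi_t\,,\qquad A_t=D(\nabla u_t-\nabla^2V)\,.
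$$
The quantity we study is
$$
L_k(T)=E\log|\xi_T|\,.
$$
It differs from the logarithm of the operator norm by a bounded amount:
\begin{equation}\label{compare}
L_k(T)\le E\log\|\La^kJ_T\|_\op\le L_k(T)+c_d\,.
\end{equation}
Indeed, by the singular value decomposition, $|(\La^kJ)\xi|\ge\|\La^kJ\|_\op|(\xi,\xi_*)|$ for some $\xi_*\in\calG_k$. The $\gamma$-integral of $\log|(\xi,\xi_*)|$ does not depend on $\xi_*$. It is finite, as one sees by realizing $\xi$ as the normalized exterior product of $k$ Gaussian vectors.

\subsection{The process of the directions}

Assume here that $M=\T^d$, that $u$ is solenoidal and that $k<d$. The direction $\eta_t=\xi_t/|\xi_t|$ solves $\dot\eta=Z_t(X_t,\eta)$, where
$$
Z_t(x,\eta)=A_t(x)\eta-g_t(x,\eta)\eta\,,\qquad g_t(x,\eta)=(\eta,A_t(x)\eta)\,.
$$
Moreover $\dot L_k(t)=E[g_t(X_t,\eta_t)]$.

The pair $(X_t-\sqrt{2\ka}W_t,\eta_t)$ solves an ordinary differential equation on the compact manifold $\T^d\times\calG_k$, and the derivatives of its coefficients have deterministic bounds. The same is then true of the associated flow and of its inverse. Averaging the Jacobian of the inverse flow, we see that $(X_t,\eta_t)$ has a smooth, strictly positive density $\rho_t$ with respect to $\nu\otimes\gamma$. It satisfies $\rho_0=1$ and
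\begin{equation}\label{fp}
\partial_t\rho=\ka\Delta_x\rho-u\cdot\nabla_x\rho-\dv_\eta(Z\rho)\,.
\end{equation}

\begin{lemma}\label{fisher}
Let $I(t)=\int|\nabla_x\log\rho_t|^2\rho_t\,d\nu\,d\gamma$. Then
$$
\ka\int_0^TI(t)\,dt\le d\,L_k(T)\,.
$$
\end{lemma}

\begin{proof}
Let $B$ be an invertible matrix and let $P$ be the plane of $\eta\in\calG_k$. Denote by $B_1:P\to BP$ and $B_2:\R^d/P\to\R^d/BP$ the induced maps. The tangent space of $\calG_k$ at $\eta$ is $\mathrm{Hom}(P,\R^d/P)$, on which $B$ acts by $C\mapsto B_2CB_1^{-1}$. Hence the Jacobian of the action of $B$ at $\eta$ is
$$
|\det B_2|^k\,|\det B_1|^{k-d}=|\det B|^k\,|(\La^kB)\eta|^{-d}\,.
$$
Taking $B=e^{\tau\nabla u}$ and differentiating at $\tau=0$, we get $\dv_\eta Z=-d\,g$, because $\tr\nabla u=0$. It follows from (\ref{fp}) that
$$
\frac d{dt}\int\rho_t\log\rho_t=-\ka I(t)-\int\rho_t\dv_\eta Z=-\ka I(t)+d\,\dot L_k(t)\,.
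$$
The entropy $\int\rho_t\log\rho_t$ vanishes at $t=0$ and is nonnegative at $t=T$, which proves the claim.
\end{proof}

\section{An exact formula in the plane}

In this section $M=\T^2$, $u$ is solenoidal and $k=1$. Write $\eta=(\cos\theta,\sin\theta)$ and define
$$
m_j(t,x)=\frac1{2\pi}\int_0^{2\pi}e^{2ij\theta}\rho_t(x,\theta)\,d\theta=E\big[e^{2ij\theta_t}\,|\,X_t=x\big]\,.
$$
We have $m_0=1$, and $m_j(0,\cdot)=0$ for $j\ge1$. We use the complex notation $w=u_1+iu_2$, $\partial=\frac12(\partial_1-i\partial_2)$ and $\bar\partial=\frac12(\partial_1+i\partial_2)$.

\begin{theorem}\label{plane}
For every $T$,
\begin{align*}
\calH_T-L_1(T)={}&\frac12\sum_{j\ge1}\frac{\|m_j(T)\|^2}j+\frac1{4\ka}\int_0^T\|w+4\ka\,\partial m_1\|^2dt\\
&+\ka\sum_{j\ge2}\frac1j\int_0^T\|\nabla m_j\|^2dt\,.
\end{align*}
In particular
\begin{equation}\label{planar}
E\left[\log\frac{\|J_T\|_\op+\|J_T\|_\op^{-1}}2\right]=L_1(T)\le\calH_T\,.
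\end{equation}
\end{theorem}

\begin{proof}
Since $\nabla u$ has zero trace, we can write
$$
\nabla u=\begin{pmatrix}a&b-r\\ b+r&-a\end{pmatrix},\qquad z=a+ib=\bar\partial w\,.
$$
The growth rate $g$ and the angular velocity $\Omega$ of the line element are
$$
g=\re(\bar ze^{2i\theta})\,,\qquad\Omega=r-\im(\bar ze^{2i\theta})\,.
$$
In the variable $\theta$, the last term of (\ref{fp}) is $-\partial_\theta(\Omega\rho)$. Integrating (\ref{fp}) against $e^{2ij\theta}$ gives
$$
\partial_tm_j+u\cdot\nabla m_j-\ka\Delta m_j=2ijr\,m_j+j\,(z\,m_{j-1}-\bar z\,m_{j+1})\,.
$$
Multiply by $\bar m_j/j$, take the real part, integrate over $\T^2$ and sum over $j\ge1$. All the series converge, since $\rho$ is smooth. The transport term and the term containing $r$ vanish. Since
$$
\re(\bar z\,m_{j+1}\bar m_j)=\re(z\,m_j\bar m_{j+1})\,,
$$
the remaining terms on the right telescope to $\int\re(z\bar m_1)d\nu$, which equals $E[g]=\dot L_1$. With $\Sigma=\frac12\sum_{j\ge1}\|m_j\|^2/j$, we obtain
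\begin{equation}\label{first}
\dot L_1=\dot\Sigma+\ka\sum_{j\ge1}\frac{\|\nabla m_j\|^2}j\,.
\end{equation}
On the other hand, an integration by parts gives
\begin{equation}\label{second}
\dot L_1=\re\int\bar z\,m_1\,d\nu=-\re\int\bar w\,\partial m_1\,d\nu\,.
\end{equation}
On the torus $\|\nabla m_1\|^2=4\|\partial m_1\|^2$. Subtracting (\ref{first}) from twice (\ref{second}) and completing the square, we get
$$
\dot L_1=\frac{\|w\|^2}{4\ka}-\frac1{4\ka}\|w+4\ka\,\partial m_1\|^2-\ka\sum_{j\ge2}\frac{\|\nabla m_j\|^2}j-\dot\Sigma\,.
$$
As $X_t$ is uniform and $\Sigma(0)=0$, integration in time yields the formula.

Finally $\det J_T=1$. If $p\ge1$ and $p^{-1}$ are the singular values of $J_T$, then, up to a shift of $\theta$,
$$
|J_T\eta|=\Big|\frac{p+p^{-1}}2e^{i\theta}+\frac{p-p^{-1}}2e^{-i\theta}\Big|\,.
$$
By Jensen's formula the mean of $\log|J_T\eta|$ over $\theta$ is $\log\frac{p+p^{-1}}2$, and (\ref{planar}) follows.
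\end{proof}

\begin{remark}
Up to a constant factor and an additive constant, $\Sigma$ is the spatial average of the logarithmic energy of the conditional law of $e^{2i\theta_t}$. The telescoping expresses the classical transformation rule of this energy under M\"obius maps. The argument is special to the plane.
\end{remark}

\section{Properties of the second moments of the volume elements}

We return to the general situation of Section 2. We begin with an inequality for the Lie derivative in which no derivative of $u$ remains.

\begin{lemma}\label{lie}
Let $f:M\to\La^k$ be smooth and bounded together with its derivatives. Then
$$
2\big\langle f,\,u\cdot\nabla f+D(\nabla u)^\top f\big\rangle\le\ka\|\nabla f\|^2+\langle f,D(\nabla^2V)f\rangle+\frac1\ka\big\|\,|u|f\big\|^2\,.
$$
\end{lemma}

\begin{proof}
The adjoint of $\partial_i$ in $L^2(\nu)$ is $\partial_i^*=-\partial_i+\partial_iV/\ka$. On $\R^d$ the integrations by parts below are justified because $\nabla V$ grows at most linearly and $\nu$ has a second moment. Put
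$$
\dd=\sum_j\varepsilon_j\partial_j\,,\qquad\dd^*=\sum_i\iota_i\partial_i^*\,,\qquad\iota_u=\sum_iu_i\iota_i\,,\qquad\varepsilon_u=\sum_iu_i\varepsilon_i\,.
$$
From (\ref{car}) and $[\partial_j,\partial_i^*]=\partial_i\partial_jV/\ka$ we get the Weitzenb\"ock and Cartan formulas
\begin{align*}
\dd^*\dd+\dd\dd^*&=\sum_i\partial_i^*\partial_i+\frac1\ka D(\nabla^2V)\,,\\
\dd\,\iota_u+\iota_u\dd&=u\cdot\nabla+D(\nabla u)^\top\,.
\end{align*}
By the second one, the left side of the claimed inequality equals
$$
2\langle\dd^*f,\iota_uf\rangle+2\langle\varepsilon_uf,\dd f\rangle\le\ka\big(\|\dd^*f\|^2+\|\dd f\|^2\big)+\frac1\ka\big(\|\iota_uf\|^2+\|\varepsilon_uf\|^2\big)\,.
$$
The Weitzenb\"ock formula evaluates the first bracket. For the second, (\ref{car}) gives $|\iota_uf|^2+|\varepsilon_uf|^2=|u|^2|f|^2$ pointwise.
\end{proof}

Let $\alpha\in\{1,2\}$. For $(t,x)\in[0,T]\times M$, let $Y$ and $\Xi$ solve
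$$
dY_\tau=(\alpha u_\tau-\nabla V)(Y_\tau)\,d\tau+\sqrt{2\ka}\,dW_\tau\,,\qquad\dot\Xi_\tau=A_\tau(Y_\tau)\,\Xi_\tau\,,
$$
with $Y_t=x$ and $\Xi_t$ the identity of $\La^k$. Note that $\alpha$ enters the drift of $Y$ but not the matrix $A$. Define
\begin{equation}\label{G}
G_t(x)=E\left[\exp\left(\int_t^T\Big(s_k-\frac{|u_\tau(Y_\tau)|^2}\ka\Big)d\tau\right)\Xi_T^\top\Xi_T\right]\,.
\end{equation}
The noise being additive, all the derivatives of $Y$ and $\Xi$ in $x$ have deterministic bounds. Therefore $G$ is symmetric, uniformly positive definite, and bounded together with its derivatives in $x$. The Feynman--Kac formula, applied to the function $(\xi,G_t(x)\xi)$, gives $G_T=I$ and
\begin{equation}\label{pde}
\partial_tG+\ka\Delta G+(\alpha u-\nabla V)\cdot\nabla G+A^\top G+GA=\Big(\frac{|u|^2}\ka-s_k\Big)G\,.
\end{equation}

\begin{proposition}\label{moment}
Assume that $\alpha=2$, or that $\alpha=1$ and $u$ is solenoidal. Then
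$$
\int\!\!\int(\xi,G_0(x)\xi)\,d\gamma(\xi)\,d\nu(x)\le1\,.
$$
\end{proposition}

\begin{proof}
Write $R=D(\nabla^2V)$. Since $G$ is symmetric, $\langle G,GA\rangle=\langle G,A^\top G\rangle$. Hence (\ref{pde}) implies
\begin{align*}
\frac12\frac d{dt}\|G\|^2={}&\ka\|\nabla G\|^2-\alpha\langle G,u\cdot\nabla G\rangle-2\langle G,D(\nabla u)^\top G\rangle\\
&+2\langle G,RG\rangle+\frac1\ka\big\|\,|u|G\big\|^2-s_k\|G\|^2\,.
\end{align*}
If $u$ is solenoidal, then $\langle G,u\cdot\nabla G\rangle=0$. So in both cases we may replace $\alpha$ by $2$ in this identity. Applying Lemma \ref{lie} to each column of $G$ and then using (\ref{sk}), we obtain
$$
\frac12\frac d{dt}\|G\|^2\ge\langle G,RG\rangle-s_k\|G\|^2\ge0\,.
$$
Thus $\|G_0\|\le\|G_T\|=\sqrt N$. By (\ref{iso}) and the Cauchy--Schwarz inequality, the double integral equals
$$
\frac1N\int\tr G_0\,d\nu\le\frac{\|G_0\|}{\sqrt N}\le1\,.\qedhere
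$$
\end{proof}

\begin{remark}
For solenoidal $u$ and $\alpha=1$, the process $Y$ is $X$ itself, and the proposition reads
$$
E\left[|\xi_T|^2\exp\Big(-\frac1\ka\int_0^T|u_t(X_t)|^2dt\Big)\right]\le e^{-s_kT}\,.
$$
For general $u$ it is a statement about the diffusion with the doubled drift $2u$. In the next section we return to the true drift, at the price of one more $\calH_T$.
\end{remark}

\section{Relations with entropy in arbitrary dimension}

\begin{theorem}\label{general}
For every $d$, $k$, $u$ and $T$,
$$
L_k(T)\le\frac52\,\calH_T-\frac{s_kT}2\,.
$$
If $u$ is solenoidal, the constant $5/2$ can be replaced by $2$.
\end{theorem}

\begin{proof}
Take $\alpha=2$ in general and $\alpha=1$ in the solenoidal case. Let
$$
\phi(t,x,\xi)=\log(\xi,G_t(x)\xi)\,.
$$
Then $E\phi(T,X_T,\xi_T)=2L_k(T)$. By the Jensen inequality and Proposition \ref{moment}, $E\phi(0,X_0,\xi_0)\le0$. With $\nabla$ and $\Delta$ acting on $x$, the equation (\ref{pde}) becomes
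\begin{equation}\label{hj}
\partial_t\phi+\ka\big(\Delta\phi+|\nabla\phi|^2\big)+(\alpha u-\nabla V)\cdot\nabla\phi+(A\xi,\nabla_\xi\phi)=\frac{|u|^2}\ka-s_k\,.
\end{equation}
Since $\nabla\phi$ is bounded, It\^o's formula along (\ref{sde}) gives
\begin{align*}
\frac d{dt}E\phi(t,X_t,\xi_t)&=E\Big[\frac{|u|^2}\ka-s_k-\ka|\nabla\phi|^2-(\alpha-1)\,u\cdot\nabla\phi\Big]\\
&\le\Big(1+\frac{(\alpha-1)^2}4\Big)\frac{E|u_t(X_t)|^2}\ka-s_k\,.
\end{align*}
Integrating in time and using (\ref{entropy}), we find
$$
2L_k(T)\le\big(4+(\alpha-1)^2\big)\calH_T-s_kT\,.\qedhere
$$
\end{proof}

On the torus the measure $\nu$ does not depend on $\ka$. We are therefore free to build the test function with another diffusivity, and this improves the constant.

\begin{theorem}\label{torus}
Assume that $M=\T^d$ and $\dv u=0$. Then, for every $k$ and $T$,
$$
L_k(T)\le\frac{2d}{d+2}\,\calH_T\,.
$$
\end{theorem}

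\begin{proof}
For $k=d$ the left side is zero, so let $k<d$. Put $\ka'=(1+4/d)\ka$. Define $G$ by (\ref{G}) with $\alpha=1$, $s_k=0$ and $\ka'$ in place of $\ka$, and let $\phi=\log(\xi,G\xi)$. Then Proposition \ref{moment} holds for this $G$, and (\ref{hj}) holds with $\ka'$. The process $X$ still has the diffusivity $\ka$, so that
$$
\frac d{dt}E\phi(t,X_t,\xi_t)=E\Big[\frac{|u|^2}{\ka'}-\ka'|\nabla\phi|^2-(\ka'-\ka)\Delta\phi\Big]\,.
$$
The derivatives of $\phi$ in $x$ depend on $\xi$ only through its direction. Integrating by parts against the density $\rho_t$, we get
$$
-E[\Delta\phi]=E[\nabla\phi\cdot\nabla_x\log\rho_t]\,.
$$
Completing the square in $\nabla\phi$,
$$
\frac d{dt}E\phi(t,X_t,\xi_t)\le\frac{E|u_t(X_t)|^2}{\ka'}+\frac{(\ka'-\ka)^2}{4\ka'}\,I(t)\,.
$$
We integrate in time and apply Lemma \ref{fisher}:
\begin{align*}
2L_k(T)&\le\frac{4\ka}{\ka'}\,\calH_T+\frac{(\ka'-\ka)^2\,d}{4\ka\ka'}\,L_k(T)\\
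&=\frac{4d}{d+4}\,\calH_T+\frac4{d+4}\,L_k(T)\,.
\end{align*}
Since $L_k(T)$ is finite, the claim follows.
\end{proof}

\begin{remark}
For $d=2$ this is a second proof of the inequality (\ref{planar}), independent of Theorem \ref{plane}.
\end{remark}

\section{Relations with the Lyapunov exponents and the entropy production}

Assume now that $u$ does not depend on time and that the diffusion $X$ has an invariant probability $\mu$. This is always the case on the torus, when $V$ is uniformly convex, and when $u$ is solenoidal. By ellipticity $\mu$ is unique, ergodic and equivalent to $\nu$. The multiplicative ergodic theorem (cf. \cite{Arn}) gives deterministic numbers $\la_1\ge\dots\ge\la_d$ such that
$$
\lim_{T\to\infty}\frac1T\log\|\La^kJ_T\|_\op=\la_1+\dots+\la_k
$$
almost surely, for $\mu$-almost every starting point. Put
$$
h=\sum_{i=1}^d\max(\la_i,0)\,,\qquad\sigma=\frac1\ka\int|u|^2d\mu\,.
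$$
On the torus $h$ is the Kolmogorov--Sinai entropy of the stochastic flow \cite{LY}. If $u$ is solenoidal, then $\mu=\nu$, the field $u$ is the current velocity of the stationary diffusion, and $\sigma$ is its entropy production rate.

\begin{corollary}\label{lyap}
For every $k$,
$$
\la_1+\dots+\la_k\le\frac58\,\sigma-\frac{s_k}2\,,
$$
and $5/8$ can be replaced by $1/2$ if $u$ is solenoidal. In particular:
\begin{itemize}
\item[(i)] If $V$ is convex and $u$ is solenoidal, then $h\le\sigma/2$.
\item[(ii)] If $M=\T^d$ and $\dv u=0$, then
$$
h\le\frac d{2(d+2)}\,\frac{\|u\|^2}\ka\,.
$$
\item[(iii)] If $\nabla^2V\ge c\,I$ with $c>0$, then $\la_1<0$ as soon as $\ka>\frac5{4c}\sup|u|^2$.
\end{itemize}
\end{corollary}

\begin{proof}
As $\nu$ is equivalent to $\mu$, the limit defining the exponents holds almost surely when $X_0$ has the law $\nu$. So does the limit $T^{-1}\int_0^T|u(X_t)|^2dt\to\ka\sigma$. Both time averages are bounded, hence their expectations converge too. By (\ref{compare}),
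$$
\frac{L_k(T)}T\to\la_1+\dots+\la_k\,,\qquad\frac{\calH_T}T\to\frac\sigma4\,.
$$
The first assertion now follows from Theorem \ref{general}. For (i) and (ii) we may assume $h>0$. We take for $k$ the number of positive exponents, and we use Theorem \ref{general} with $s_k=0$ and Theorem \ref{torus} respectively. For (iii) we take $k=1$ and $s_1=c$.
\end{proof}

\begin{remark}
A negative top exponent is the main hypothesis in the theory of synchronization by noise \cite{FGS}. The threshold in (iii) does not depend on the dimension, and $\nabla u$ may be arbitrarily large on the whole space. Likewise, consider a system of $d$ units coupled through a convex potential, in which each component of $u$ is bounded by $B$. Corollary \ref{lyap} gives the extensive bound $h\le5B^2d/8\ka$, however steep the nonlinearity is.
\end{remark}

\section{Optimality of the constant}

We now show that the inequality (\ref{planar}) is asymptotically attained by a sum of four fine shears. Consider the wave vectors
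$$
q_1=(1,0),\quad q_2=(1,1),\quad q_3=(0,1),\quad q_4=(-1,1)\,,
$$
whose polar angles are $\theta_a=(a-1)\pi/4$. Let $e_a=(-\sin\theta_a,\cos\theta_a)$. For $U>0$ and an integer $n\ge1$, define on $\T^2$
$$
u^n(x)=\frac U{\sqrt2}\sum_{a=1}^4e_a\sin(n\,q_a\cdot x)\,.
$$
This field is divergence free and $\|u^n\|^2=U^2$, hence $\calH_T=U^2T/4\ka$.

\begin{theorem}\label{sharp}
There is a constant $C$, depending only on $U$ and $\ka$, such that for the field $u^n$ and for every $T$,
$$
\Big|L_1(T)-\frac{U^2T}{4\ka}\Big|\le\frac{C(1+T)}n\,.
$$
\end{theorem}

\begin{proof}
We use the method of perturbed test functions. Write $\beta_a=\theta-\theta_a$. The growth rate and the angular velocity of a line element with the angle $\theta$ are
\begin{align*}
g&=\frac U{\sqrt2}\sum_an|q_a|\cos(n\,q_a\cdot x)\cos\beta_a\sin\beta_a\,,\\
\Omega&=\frac U{\sqrt2}\sum_an|q_a|\cos(n\,q_a\cdot x)\cos^2\beta_a\,.
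\end{align*}
The generator of $(X_t,\theta_t)$ is $\mathcal A=\ka\Delta+u^n\cdot\nabla+\Omega\,\partial_\theta$. The function
$$
\chi_1=\frac U{\sqrt2\,\ka}\sum_a\frac{\cos(n\,q_a\cdot x)}{n|q_a|}\cos\beta_a\sin\beta_a
$$
satisfies $\ka\Delta\chi_1=-g$. Therefore
$$
g+\mathcal A\chi_1=u^n\cdot\nabla\chi_1+\Omega\,\partial_\theta\chi_1=F(nx,\theta)\,,
$$
where $F$ is a trigonometric polynomial which does not depend on $n$.

Let us compute the mean of $F$ in its first variable. The term $u^n\cdot\nabla\chi_1$ has mean zero, because $\dv u^n=0$. The mean of the other term is
$$
\frac{U^2}{4\ka}\sum_a\cos^2\beta_a\cos2\beta_a=\frac{U^2}{4\ka}\sum_a\Big(\frac14+\frac{\cos2\beta_a}2+\frac{\cos4\beta_a}4\Big)=\frac{U^2}{4\ka}\,,
$$
for every $\theta$. Consequently there is a trigonometric polynomial $P(y,\theta)$ with $\ka\Delta_yP=U^2/4\ka-F$. Put $\chi_2=n^{-2}P(nx,\theta)$. Both $u^n\cdot\nabla\chi_2$ and $\Omega\,\partial_\theta\chi_2$ are $O(1/n)$. Hence, uniformly in $(x,\theta)$,
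$$
g+\mathcal A(\chi_1+\chi_2)=\frac{U^2}{4\ka}+O(1/n)\,,\qquad\chi_1+\chi_2=O(1/n)\,.
$$
Since $L_1(T)=E\int_0^Tg(X_t,\theta_t)dt$, Dynkin's formula completes the proof.
\end{proof}

\begin{corollary}
Let $h_d(U)$ be the supremum of $h$ over the smooth, time independent, divergence free fields on $\T^d$ with $\|u\|\le U$. Then, for $d\ge2$,
$$
\frac{U^2}{4\ka}\le h_d(U)\le\frac d{2(d+2)}\,\frac{U^2}\ka\,.
$$
In particular, the supremum of $\la_1$ on $\T^2$ is exactly $U^2/4\ka$.
\end{corollary}

\begin{proof}
The upper bound is Corollary \ref{lyap}(ii). By Theorem \ref{sharp}, the top exponent of $u^n$ is at least $U^2/4\ka-C/n$. On $\T^d$ we let $u^n$ act on the first two coordinates, which only adds zero exponents. For $d=2$ the two bounds coincide, and $h=\la_1$ because $\la_1+\la_2=0$.
\end{proof}

\begin{remark}
By (\ref{planar}), time dependent stirring cannot do better in the plane. The fields $u^n$ are chosen so that the strain seen by the particle imitates that of an isotropic Brownian flow, cf. \cite{LeJ}. We do not know whether $h_d(U)=U^2/4\ka$ for $d\ge3$.
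\end{remark}

\end{document}
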